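# Value-Filling Style as the Abstract Syntax of Continuation-Passing Style

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espírito Santo and Mendes showed that the call-by-value CPS-translation of Moggi's computational λ-calculus factors through a fragment VFS of the sequent calculus LJQ, and that the second factor, a negative translation, is an isomorphism of calculi. We give a simpler proof. The expressions of VFS are the parse trees of the CPS grammar, and the negative translation sends each tree to the expression it parses. Substituting a value, substituting a continuation and reducing inside a context are then three instances of one operation, the replacement of subtrees. Hence a single lemma about parsing gives both directions of the isomorphism at once, and the two translations of the source language are seen to be defined by the same equations. The same lemma also gives their isomorphisms for direct style and generalized applications.

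## 1 Introduction

Converting a call-by-value program to continuation-passing style (CPS) names its intermediate results and fixes their order of evaluation. Reduction to administrative normal form achieves this inside the source language [7, 12]. Sabry and Wadler [13] expressed the connection as a reflection of the CPS target in Moggi's computational λ-calculus $\lambda\mathsf C$ [11].

Espírito Santo and Mendes [5] gave it a proof-theoretic reading. They translate $\lambda\mathsf C$ into a fragment of the sequent calculus LJQ [3], called *value-filling style* (VFS), and then map VFS to CPS by a negative translation. Their main result has two halves [5, Theorems 2 and 3]: the composite is exactly the CPS-translation, and the negative translation is a bijection that preserves and reflects single reduction steps. See Fig. 1.

$$
\underbrace{\lambda\mathsf C\ \xrightarrow{\ \text{VFS-translation}\ }\ \mathrm{VFS}\ \xrightarrow[\cong]{\ \text{negative translation}\ }\ \mathrm{CPS}}_{\text{CPS-translation}}
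$$

*Figure 1. The decomposition.*

Their proof consists of nine inductions. Two show that the negative translation has an inverse. Four show that each of the two maps commutes with each of two kinds of substitution. Two more, on reduction, give the simulations. The remaining one, with seven cases, gives the decomposition. Is there a common reason why all these verifications succeed?

There is, and it can be seen in the grammars. After the auxiliary syntactic classes are unfolded, each calculus has five productions, and the negative translation pairs them off. So a VFS expression is the parse tree of its translation. Replacing a subtree of a parse tree replaces the corresponding subexpression, and conversely. Everything that reduction does in either calculus is such a replacement:

- value substitution replaces variable leaves;
- continuation substitution, like the auxiliary cut of VFS, replaces the node where the term returns its result;
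- reduction in a context replaces a redex.

One lemma therefore handles all three, in both directions. The decomposition follows because the two translations of $\lambda\mathsf C$ have the same defining equations, written in two notations.

The argument also applies to the isomorphisms that [5, Theorems 4 and 5] obtains for direct style and generalized applications, where it replaces twelve further lemmas.

**Plan of the paper.** Section 2 fixes the calculi and translations. Section 3 presents VFS as a language of parse trees and states the main result. Section 4 treats direct style. Section 5 compares the argument with earlier work. The proofs are in Appendix A and use no result of [5].

## 2 Background

All calculi and translations in this section are those of [5].

**Preliminaries.** Ordinary variables are $x,y,\dots$. The symbol $k$ is a fixed covariable, distinct from all of them. Expressions are taken up to renaming of bound ordinary variables (α-equivalence). Before contracting a redex, we choose bound ordinary variables distinct from one another and from the free ones. Substitution is then literal replacement of free occurrences.

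Subexpressions are those given by the grammar of the calculus. For a rule $R$, a step $\to_R$ replaces one subexpression that is an $R$-redex by its contractum. Simple types are $A::=a\mid A\supset A'$.

**Computational lambda-calculus.** The terms and values of $\lambda\mathsf C$ are

$$
M,N,P,Q::=V\mid MN\mid \mathsf{let}\ x:=M\ \mathsf{in}\ N,\qquad V,W::=x\mid\lambda x.M .
$$

They are simply typed as usual, with $\mathsf{let}\ x:=M\ \mathsf{in}\ N$ typed like $(\lambda x.N)M$. The reduction rules of $\lambda\mathsf C$ do not enter the theorems below.

**The calculus VFS.** There are terms, values and formal contexts:

$$
M,N::={\uparrow}V\mid \mathsf C_v(V,c),\qquad U,V,W::=x\mid\lambda x.M,\qquad c::=x.M\mid(W,x.M).
$$

The notation $x.M$ binds $x$ in $M$. The rules are

$$
\begin{array}{lrcl}
(\sigma_v)&\mathsf C_v(V,x.M)&\to&[V/x]M\\
(B_v)&\mathsf C_v(\lambda x.M,(W,y.N))&\to&\mathsf C_v(W,x.\mathsf C_v(M:y.N)),
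\end{array}
$$

where the *auxiliary cut* $\mathsf C_v(M:y.N)$ is defined by

$$
\begin{array}{rcl}
\mathsf C_v({\uparrow}U:y.N)&=&\mathsf C_v(U,y.N)\\
\mathsf C_v(\mathsf C_v(V,x.M):y.N)&=&\mathsf C_v(V,x.\mathsf C_v(M:y.N))\\
\mathsf C_v(\mathsf C_v(V,(W,x.M)):y.N)&=&\mathsf C_v(V,(W,x.\mathsf C_v(M:y.N))).
\end{array}
$$

**The calculus CPS.** We use the target of [5, Section 4], which is the one in the theorems. It has commands $M,N$, continuations $K$, values $V,W$ and terms $P$:

$$
M::=kV\mid KV\mid VWK,\qquad K::=\lambda x.M,\qquad V::=x\mid\lambda x.P,\qquad P::=\lambda k.M .
$$

The rules are

$$
\begin{array}{lrcl}
(\sigma_v)&(\lambda x.M)V&\to&[V/x]M\\
(B_v)&(\lambda x.\lambda k.M)WK&\to&(\lambda x.[K/k]M)W .
\end{array}
$$

**The translations of $\lambda\mathsf C$.** Table 1 defines the VFS-translation $M^\bullet$ and the CPS-translation $\overline M=\lambda k.M^\star$.

$$
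\begin{array}{rcl|rcll}
x^\circ&=&x & x^\dagger&=&x\\
(\lambda x.M)^\circ&=&\lambda x.M^\bullet & (\lambda x.M)^\dagger&=&\lambda x.\lambda k.M^\star\\
M^\bullet&=&(M;x.{\uparrow}x) & M^\star&=&(M:\lambda x.kx)\\
(V;x.N)&=&\mathsf C_v(V^\circ,x.N) & (V:K)&=&KV^\dagger\\
(VW;x.N)&=&\mathsf C_v(V^\circ,(W^\circ,x.N)) & (VW:K)&=&V^\dagger W^\dagger K\\
(PQ;x.N)&=&(P;y.(yQ;x.N)) & (PQ:K)&=&(P:\lambda y.(yQ:K))&(a)\\
(VQ;x.N)&=&(Q;y.(Vy;x.N)) & (VQ:K)&=&(Q:\lambda y.(Vy:K))&(b)\\
(L;x.N)&=&(P;y.(Q;x.N)) & (L:K)&=&(P:\lambda y.(Q:K))&(c)
\end{array}
$$

*Table 1. The two translations. In (a), $P$ is not a value. In (b), $Q$ is not a value. In (c), $L$ is $\mathsf{let}\ y:=P\ \mathsf{in}\ Q$. The bound variable $y$ is chosen fresh.*

Each column is a definition by recursion on the size of the source term, with $V^\circ$ or $V^\dagger$ defined before $V$ is translated as a term. In (a) and (b) the size decreases because a non-value is larger than a variable. In particular, each column has exactly one solution.

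**The negative translation.** A value $V$ of VFS is sent to a value $V^\sim$. A term $M$ is sent to a command $M^\wr$ and to the term $M^-=\lambda k.M^\wr$:

$$
x^\sim=x,\qquad(\lambda x.M)^\sim=\lambda x.M^-,\qquad({\uparrow}V)^\wr=kV^\sim,
$$

$$
\mathsf C_v(V,x.M)^\wr=(\lambda x.M^\wr)V^\sim,\qquad
\mathsf C_v(V,(W,x.M))^\wr=V^\sim W^\sim(\lambda x.M^\wr).
$$

## 3 The value-filling style as abstract syntax

**A dictionary.** Unfold $c$ in the grammar of VFS, and unfold $K$ and $P$ in the grammar of CPS. Two sorts remain on each side: values and terms in VFS, values and commands in CPS. From now on, *expressions* and *subexpressions* are those of these two sorts. Table 2 displays both grammars.

$$
\begin{array}{l|l|l}
&\mathrm{VFS}&\mathrm{CPS}\\\hline
\text{values}&x&x\\
&\lambda x.M&\lambda x.\lambda k.M\\\hline
\text{terms / commands}&{\uparrow}V&kV\\
&\mathsf C_v(V,x.M)&(\lambda x.M)V\\
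&\mathsf C_v(V,(W,x.M))&VW(\lambda x.M)
\end{array}
$$

*Table 2. The grammars of VFS and CPS. The letters $V,W,M$ are the arguments of a production.*

We call a sort-respecting pairing of the productions of two grammars a *dictionary* if it has the following properties.

- **(U) Unique reading.** On either side, an expression of a given sort matches exactly one production of that sort, with uniquely determined arguments.
- **(S) Same arguments and scopes.** Each variable is paired with itself. In any other row, both sides have the same arguments, each exactly once, and they bind the same ordinary variables over the same arguments. They contain no other ordinary variables.

Table 2 is a dictionary. Property (S) is visible in the table, as is (U) on the left. On the right, a value is either a variable or an abstraction. A command is an application, and its function part is $k$, an abstraction or an application according to the row.

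Read from left to right, recursively in the arguments, Table 2 is the definition of $V^\sim$ and $M^\wr$. Read from right to left, it is the definition of the maps written $V^{\times\times}$ and $M^\times$ in [5]. On CPS terms one puts $(\lambda k.M)^+=M^\times$.

**The exit of a term.** Regard a VFS term as a tree whose nodes are rows of Table 2. Every cut has exactly one argument that is a term. Following these arguments from the root leads to a node ${\uparrow}U$, which we call the *exit*. It is the only ${\uparrow}$-node that is not below a λ-node, because the others lie inside values.

The clauses for the auxiliary cut follow this path and copy everything off it. They say:

> $\mathsf C_v(M:y.N)$ is $M$ with its exit ${\uparrow}U$ replaced by $\mathsf C_v(U,y.N)$.

The exit is also where the negative translation puts the free $k$. For example,

$$
M=\mathsf C_v(f,(\lambda u.{\uparrow}u,\ r.\underline{{\uparrow}r}))
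\qquad\text{has}\qquad
M^\wr=f\,(\lambda u.\lambda k.ku)\,(\lambda r.\underline{kr}).
$$

The auxiliary cut and substitution for $k$ both act at the underlined position.

**Types.** Write $\neg A$ for $A\supset\bot$. The value types of CPS are $\mathcal A::=a\mid\mathcal A\supset\neg\neg\mathcal A'$, and a context $\Delta$ assigns such types to ordinary variables. Types are translated by $a^\sim=a$ and $(A\supset A')^\sim=A^\sim\supset\neg\neg A'^\sim$.

Table 3 gives the typing rules of [5], with each rule for $c$, $K$ or $P$ merged into the rule that uses its conclusion. A whole CPS term has $\Delta\vdash\lambda k.M:\neg\neg\mathcal A$ by a single rule, with premise $k:\neg\mathcal A,\Delta\vdash M:\bot$.

$$
\begin{array}{c|c}
\Gamma,x:A\vdash_v x:A&\Delta,x:\mathcal A\vdash x:\mathcal A\\[2ex]
\dfrac{\Gamma,x:A\Rightarrow M:A'}{\Gamma\vdash_v\lambda x.M:A\supset A'}&
\dfrac{k:\neg\mathcal A',\Delta,x:\mathcal A\vdash M:\bot}{\Delta\vdash\lambda x.\lambda k.M:\mathcal A\supset\neg\neg\mathcal A'}\\[3ex]
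\dfrac{\Gamma\vdash_v V:A}{\Gamma\Rightarrow{\uparrow}V:A}&
\dfrac{\Delta\vdash V:\mathcal A}{k:\neg\mathcal A,\Delta\vdash kV:\bot}\\[3ex]
\dfrac{\Gamma\vdash_v V:A\quad\Gamma,x:A\Rightarrow M:A'}{\Gamma\Rightarrow\mathsf C_v(V,x.M):A'}&
\dfrac{\Delta\vdash V:\mathcal A\quad k:\neg\mathcal A',\Delta,x:\mathcal A\vdash M:\bot}{k:\neg\mathcal A',\Delta\vdash(\lambda x.M)V:\bot}\\[3ex]
\dfrac{\begin{array}{c}\Gamma\vdash_v V:A\supset A'\quad\Gamma\vdash_v W:A\\ \Gamma,x:A'\Rightarrow M:A''\end{array}}{\Gamma\Rightarrow\mathsf C_v(V,(W,x.M)):A''}&
\dfrac{\begin{array}{c}\Delta\vdash V:\mathcal A\supset\neg\neg\mathcal A'\quad\Delta\vdash W:\mathcal A\\ k:\neg\mathcal A'',\Delta,x:\mathcal A'\vdash M:\bot\end{array}}{k:\neg\mathcal A'',\Delta\vdash VW(\lambda x.M):\bot}
\end{array}
$$

*Table 3. Typing in VFS and CPS.*

**The main result.** No typability is assumed, except in the last item of Theorem 2.

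**Theorem 1 (Decomposition).** Let $V$ be a value and $M$ a term of $\lambda\mathsf C$, and let $N$ be a term of VFS. Then:

1. $(V^\circ)^\sim=V^\dagger$.
2. $(M;x.N)^\wr=(M:\lambda x.N^\wr)$.
3. $(M^\bullet)^\wr=M^\star$.
4. $(M^\bullet)^-=\overline M$.

**Theorem 2 ($\mathrm{VFS}\cong\mathrm{CPS}$).**

1. In VFS, $(M^-)^+=M$, $(M^\wr)^\times=M$ and $(V^\sim)^{\times\times}=V$.
2. In CPS, $(P^+)^-=P$, $(M^\times)^\wr=M$ and $(V^{\times\times})^\sim=V$.
3. For $R\in\{\sigma_v,B_v\}$ and terms $M_1,M_2$ of VFS,
$$M_1\to_R M_2\iff M_1^\wr\to_R M_2^\wr\iff M_1^-\to_R M_2^-.$$
Thus, by item 2, the maps $(\cdot)^\times$ and $(\cdot)^+$ also send single steps to single steps.
4. The derivations of $\Gamma\vdash_v V:A$ are in bijection with those of $\Gamma^\sim\vdash V^\sim:A^\sim$. The derivations of $\Gamma\Rightarrow M:A$ are in bijection with those of $k:\neg A^\sim,\Gamma^\sim\vdash M^\wr:\bot$, and hence with those of $\Gamma^\sim\vdash M^-:\neg\neg A^\sim$.

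## 4 Back to direct style

Four more calculi are compared in [5, Section 5]. The value-enclosed style VES and the continuation-enclosing style CES are sub-syntaxes of $\lambda\mathsf C$. The calculus CNF consists of the commutative normal forms of the call-by-value calculus with generalized applications [4]. The calculus that we write cps is CPS without commands $KV$.

**More dictionaries.** Table 4 gives their unfolded grammars. A value standing as a term counts as two subexpressions, one of each sort. The translations of [5] between these calculi are the row-by-row readings of the table.

$$
\begin{array}{l|l}
\mathrm{VFS}&\mathrm{VES}\\\hline
x&x\\
\lambda x.M&\lambda x.M\\\hline
{\uparrow}V&V\\
\mathsf C_v(V,x.M)&\mathsf{let}\ x:=V\ \mathsf{in}\ M\\
\mathsf C_v(V,(W,x.M))&\mathsf{let}\ z:=V\ \mathsf{in}\ \mathsf{let}\ x:=zW\ \mathsf{in}\ M
\end{array}
$$

$$
\begin{array}{l|l|l}
\mathrm{CNF}&\mathrm{CES}&\mathrm{cps}\\\hline
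x&x&x\\
\lambda x.M&\lambda x.M&\lambda x.\lambda k.M\\\hline
V&V&kV\\
V(W,x.M)&\mathsf{let}\ x:=VW\ \mathsf{in}\ M&VW(\lambda x.M)
\end{array}
$$

*Table 4. Values are above the middle lines, and terms or commands below. In VES, $z$ is not free in $W$ or $M$.*

**Reduction and typing.** The rules of VES are

$$
\begin{array}{rcl}
\mathsf{let}\ x:=V\ \mathsf{in}\ M&\to&[V/x]M\\
\mathsf{let}\ z:=\lambda x.M\ \mathsf{in}\ \mathsf{let}\ y:=zW\ \mathsf{in}\ N&\to&\mathsf{let}\ x:=W\ \mathsf{in}\ \mathsf{LET}\ y:=M\ \mathsf{in}\ N .
\end{array}
$$

Here $M,N$ are VES terms. The operation $\mathsf{LET}$ passes through let-expressions of either form:

$$
\begin{array}{rcl}
\mathsf{LET}\ y:=U\ \mathsf{in}\ N&=&\mathsf{let}\ y:=U\ \mathsf{in}\ N\\
\mathsf{LET}\ y:=(\mathsf{let}\ x:=P\ \mathsf{in}\ Q)\ \mathsf{in}\ N&=&\mathsf{let}\ x:=P\ \mathsf{in}\ \mathsf{LET}\ y:=Q\ \mathsf{in}\ N .
\end{array}
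$$

The other three calculi have one rule each:

$$
\begin{array}{lrcl}
\mathrm{CNF}:&(\lambda x.M)(W,y.N)&\to&[\,[W/x]M\backslash y\,]N\\
\mathrm{CES}:&\mathsf{let}\ y:=(\lambda x.M)W\ \mathsf{in}\ N&\to&\mathsf{LET}\ y:=[W/x]M\ \mathsf{in}\ N\\
\mathrm{cps}:&(\lambda x.\lambda k.M)W(\lambda y.N)&\to&[\lambda y.N/k][W/x]M .
\end{array}
$$

Their auxiliary operations substitute on reaching the final value.

- In CNF, $[U\backslash y]N=[U/y]N$ and $[V(W,x.M)\backslash y]N=V(W,x.[M\backslash y]N)$.
- In CES, the first clause for $\mathsf{LET}$ is changed to $\mathsf{LET}\ y:=U\ \mathsf{in}\ N=[U/y]N$.
- In cps, substitution for a free $k$ has the clause $[\lambda y.N/k](kU)=[U/y]N$.

VES and CES are typed as in $\lambda\mathsf C$, and cps as in CPS. In CNF, variables and abstractions are typed as usual, and $\Gamma\vdash V(W,x.M):A''$ follows from $\Gamma\vdash V:A\supset A'$, $\Gamma\vdash W:A$ and $\Gamma,x:A'\vdash M:A''$.

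**Theorem 3.** $\mathrm{VES}\cong\mathrm{VFS}$ and $\mathrm{CES}\cong\mathrm{CNF}\cong\mathrm{cps}$. That is, the translations of Table 4 are bijections that preserve and reflect single reduction steps and typing. Types are unchanged, except in cps, where sequents are translated as in Theorem 2.

## 5 Conclusions

**Contributions.** The theorems are due to Espírito Santo and Mendes. Our contribution is the proof, which describes each operation by the positions at which it acts. The correspondence of positions is established once, without reference to reduction.

Of the four substitution lemmas behind their main isomorphism, two become instances of this correspondence, namely equations (1) and (2) below. The other two are not needed, and neither are the two inductions on reduction. Counting Section 4, one lemma takes the place of sixteen. Their simulation theorem for the rules of $\lambda\mathsf C$ and their reworking of LJQ are separate results, which we neither use nor reprove.

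**Related work.** The closest work is [5], which contains the only earlier proof of these theorems known to us. It already observes that a command has a single free $k$ and that substitution for $k$ is a structural substitution. The informal view of CPS as another notation for a normalized direct style is much older. It underlies the work of Flanagan et al. [7], Danvy [2], and Hatcliff and Danvy [9], as well as the kernel isomorphism of Sabry and Wadler [13]. Kerneis and Chroboczek [10] obtain an isomorphism for an imperative language from a bijection of terms and a comparison of rules.

The tools are standard. Treating parse trees as abstract syntax, and identifying maps through their defining equations, is the method of initial algebra semantics [8]. Lemma 1 is the elementary fact about unambiguous grammars that we need, with binders added. Viewing a term as a list of bindings around a final value is familiar from reduction at a distance, as in Accattoli and Paolini [1].

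**Future work.** The method requires productions to match exactly. For instance, Table 2 has no partner for a command $VWk$, so the expansion of $k$ to $\lambda x.kx$ made in [5] matters here. We have not examined whether dictionaries also account for the call-by-name translations studied in [6].

## References

1. B. Accattoli and L. Paolini. Call-by-value solvability, revisited. *FLOPS*, 2012.
2. O. Danvy. Back to direct style. *Science of Computer Programming* 22(3), 1994.
3. R. Dyckhoff and S. Lengrand. Call-by-value λ-calculus and LJQ. *Journal of Logic and Computation* 17(6), 2007.
4. J. Espírito Santo. The call-by-value lambda-calculus with generalized applications. *CSL*, 2020.
5. J. Espírito Santo and F. Mendes. The logical essence of compiling with continuations. *FSCD 2023*, LIPIcs 260, 19:1–19:21. Numbering and proofs refer to the long version, arXiv:2304.14752.
6. J. Espírito Santo and F. Mendes. The logical essence of call-by-name CPS translations. *PPDP*, 2024. doi:10.1145/3678232.3678241.
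7. C. Flanagan, A. Sabry, B. F. Duba and M. Felleisen. The essence of compiling with continuations. *PLDI*, 1993.
8. J. A. Goguen, J. W. Thatcher, E. G. Wagner and J. B. Wright. Initial algebra semantics and continuous algebras. *Journal of the ACM* 24(1), 1977.
9. J. Hatcliff and O. Danvy. A generic account of continuation-passing styles. *POPL*, 1994.
10. G. Kerneis and J. Chroboczek. Lambda-lifting and CPS conversion in an imperative language. arXiv:1202.3247, 2012.
11. E. Moggi. Computational lambda-calculus and monads. Report ECS-LFCS-88-66, University of Edinburgh, 1988.
12. A. Sabry and M. Felleisen. Reasoning about programs in continuation-passing style. *Lisp and Symbolic Computation* 6, 1993.
13. A. Sabry and P. Wadler. A reflection on call-by-value. *ACM TOPLAS* 19(6), 1997.

## A Proofs

### A.1 Proofs of Section 3

**Lemma 1 (Parsing).** Let $h$ and $h'$ be the left-to-right and right-to-left readings of a dictionary, on expressions with named bound variables.

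1. The maps $h$ and $h'$ are mutually inverse.
2. The occurrences of subexpressions in $E$ and in $hE$ correspond one-to-one. An occurrence of $F$ corresponds to an occurrence of $hF$, in the scope of the corresponding ordinary binders. If disjoint occurrences in $E$ are replaced by expressions $G_j$ of the same sorts, the image is $hE$ with the corresponding occurrences replaced by $hG_j$.
3. Both maps respect α-equivalence, so they are mutually inverse on α-classes.

*Proof.* By (U), both maps are well defined. We prove $h'hE=E$ and item 2 by induction on $E$. Write $E=f(E_1,\dots,E_n)$, where $f$ is a production, and let $g$ be its partner. Then

$$hE=g(hE_1,\dots,hE_n).$$

By (U) this is the only reading of $hE$, so $h'hE=f(h'hE_1,\dots,h'hE_n)=E$.

By (S), an occurrence in $E$ is either $E$ itself or lies in the single copy of one $E_i$. The same holds for $hE$ and the $hE_i$, and $f$ and $g$ put the same ordinary binders over each argument. Pair $E$ with $hE$, and pair the other occurrences by the induction hypothesis. The claim about replacement is trivial when all of $E$ is replaced. Otherwise $f$ and $g$ stay in place, and the induction hypothesis applies to the arguments.

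The definition of a dictionary is symmetric, so $hh'$ is also the identity.

Finally, α-equivalence is generated by giving a fresh name to one binder and the occurrences it binds. By item 2, corresponding binders bind corresponding occurrences. Such a renaming on either side is therefore such a renaming on the other. ∎

For the rest of this subsection, $h$ is given by Table 2, so $hV=V^\sim$ and $hM=M^\wr$.

**Proof of Theorem 1.** By Lemma 1, every continuation $K$ is $\lambda x.hN$ for a unique formal context $x.N$, up to α-equivalence. We may therefore define

$$V^\ddagger=h(V^\circ),\qquad\langle M:K\rangle=h(M;x.N).$$

In particular, $h(M^\bullet)=\langle M:\lambda x.kx\rangle$. Applying $h$ to the clauses for values and for $VW$ in the left column of Table 1 gives

$$
x^\ddagger=x,\qquad(\lambda x.M)^\ddagger=\lambda x.\lambda k.h(M^\bullet),\qquad
\langle V:K\rangle=KV^\ddagger,\qquad\langle VW:K\rangle=V^\ddagger W^\ddagger K .
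$$

The last three clauses all have the form $(M;x.N)=(M_1;y.(M_2;x.N))$, which becomes

$$\langle M:K\rangle=\langle M_1:\lambda y.\langle M_2:K\rangle\rangle .$$

These are the equations of the right column, which has only one solution. Hence $V^\ddagger=V^\dagger$, $\langle M:K\rangle=(M:K)$ and $h(M^\bullet)=M^\star$. This proves items 1–3, and prefixing $\lambda k$ gives item 4. ∎

**Proof of Theorem 2.** Items 1 and 2 follow from Lemma 1, since $M\mapsto\lambda k.M$ is a bijection from the commands to the terms of CPS.

For item 3, name the bound variables as agreed in Section 2. An expression obeys that convention exactly when its image does. We use Lemma 1(2) three times.

*At variables.* The free occurrences of $x$ in $M$ correspond to those in $hM$. Replacing them gives

$$h([V/x]M)=[hV/x]\,hM.\tag{1}$$

*At the exit.* In Table 2, occurrences of $k$ come exactly from ${\uparrow}$-nodes. Binders $\lambda k$ come exactly from λ-nodes, and have the translated body as their scope. So the only free $k$ in $hM$ is the head of the command $k(hU)$ that corresponds to the exit ${\uparrow}U$ of $M$. Substituting $\lambda y.hN$ for $k$ replaces this command by

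$$(\lambda y.hN)(hU)=h(\mathsf C_v(U,y.N)).$$

The auxiliary cut replaces the exit by $\mathsf C_v(U,y.N)$. Therefore

$$h(\mathsf C_v(M:y.N))=[\lambda y.hN/k]\,hM.\tag{2}$$

*At a redex.* By Table 2, (1) and (2), applying $h$ to both sides of the two VFS rules yields

$$
\begin{array}{lrcl}
(\sigma_v)&(\lambda x.hM)(hV)&\to&[hV/x]\,hM\\
(B_v)&(\lambda x.\lambda k.hM)(hW)(\lambda y.hN)&\to&(\lambda x.[\lambda y.hN/k]\,hM)(hW).
\end{array}
$$

These are instances of the CPS rules, and they are all the instances because $h$ is surjective. As $h$ is also injective, $F$ is an $R$-redex if and only if $hF$ is, and then their contracta correspond.

A step replaces one occurrence of a redex by its contractum. So, by Lemma 1(2), the $R$-reducts of $hM_1$ are exactly the images of the $R$-reducts of $M_1$. Together with injectivity, this is the first equivalence of item 3. The second holds because the redexes of $\lambda k.hM_1$ are those of $hM_1$.

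For item 4, the map $A\mapsto A^\sim$ is a bijection onto the value types, since it pairs the productions $a$ and $A\supset A'$ with $a$ and $\mathcal A\supset\neg\neg\mathcal A'$. Together with $h$, it gives a bijection between the sequents of the two columns of Table 3. Under this bijection, the instances of each rule on the left are exactly the instances of the rule beside it. Derivations are trees of rule instances, so they correspond too. ∎

### A.2 Proofs of Section 4

**Proof of Theorem 3.** In the last production of VES, the binder $z$ binds only the displayed occurrence. We may thus give all these binders one reserved name, which, like $k$, is not an ordinary variable. This causes no capture, and α-equivalence between such representatives only renames ordinary variables.

Property (S) is now visible throughout Table 4. For (U), the only productions that could be confused are the last two of VES. They are distinguished by the body of the outer let-expression: $\mathsf{let}\ x:=zW\ \mathsf{in}\ M$ is not a VES term, because $zW$ is not a value. So Lemma 1 applies and gives the bijections.

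In each calculus, define the exit by following term or command arguments from the root. Exits correspond under the dictionaries. In cps the exit is the command containing the free $k$, for the reason given before (2).

In VES, $\mathsf{LET}\ y:=M\ \mathsf{in}\ N$ replaces the exit $U$ of $M$ by $\mathsf{let}\ y:=U\ \mathsf{in}\ N$. By Lemma 1(2), this corresponds to the auxiliary cut, and value substitutions correspond as in (1). Table 4 therefore turns the two rules of VFS into the two rules of VES.

In CNF, CES and cps, a redex is an instance of the last row with arguments $\lambda x.M$, $W$ and $N$, and with binder $y$. In all three, the contractum is obtained from $M$ in two stages:

1. Replace each free $x$ by $W$.
2. Replace the exit, whose value is now some $U$, by $[U/y]N$.

Both stages, and the formation of $[U/y]N$, are replacements at corresponding occurrences. So the rules correspond here too. In every case, Lemma 1(2) applied at the redex gives the correspondence of steps in both directions.

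It remains to compare the typing rules row by row. In direct style, a value has the same types whether or not it stands as a term, which matches the third row of Table 3. The last production of VES has type $A''$ in $\Gamma$ exactly when, for some $A$ and $A'$,

$$\Gamma\vdash V:A\supset A',\qquad\Gamma\vdash W:A,\qquad\Gamma,x:A'\vdash M:A''.$$

This follows from the let and application rules; the declaration of $z$ can be added or removed in the last two judgements because $z$ is not free there. The same three premises type the last productions of CES and CNF, and they match the last row of Table 3. Variables, abstractions and $\mathsf{let}\ x:=V\ \mathsf{in}\ M$ match its first, second and fourth rows. Hence corresponding sequents are derivable together. ∎
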